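# Random unitaries and the vanishing of smooth 1-cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Galatan and Popa that every derivation of a von Neumann algebra $M\subset\mathcal B(\mathcal H)$ into a closed bimodule of smooth operators is implemented by an element of that bimodule. A second moment estimate for random diagonal unitaries and an identity involving the Fejér kernel replace the use of irreducible hyperfinite subfactors, incremental patching and limit derivations. The argument extends to all operatorial Banach bimodules, which settles a problem left open in their paper.

## 0. Introduction

Let $M$ be a von Neumann algebra and $\mathcal B$ a Banach $M$-bimodule. Following Galatan and Popa [GP], call a linear map $M\to\mathcal B$ *smooth* if it is $s^*$-to-norm continuous on the unit ball. Call $T\in\mathcal B$ *smooth* if the maps $x\mapsto xT$ and $x\mapsto Tx$ are smooth, and write $s^*(\mathcal B)$ for the set of such $T$. We put $\operatorname{ad}T(x)=Tx-xT$. For a derivation $\delta:M\to\mathcal B$, we denote by $K^0_\delta$ the norm closed convex hull of $\{\delta(u)u^*\mid u\in\mathcal U(M)\}$.

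Our purpose is to give a short proof of the main theorem of [GP] (0.2 and 4.1 there).

**0.1. Theorem.** *Let $M\subset\mathcal B(\mathcal H)$ be any von Neumann algebra, $\mathcal B_0\subset s^*(\mathcal B(\mathcal H))$ a norm closed $M$-bimodule, and $\delta:M\to\mathcal B_0$ a derivation. Then $\delta=\operatorname{ad}T$ for some $T\in K^0_\delta$. In particular, $T\in\mathcal B_0$ and $\|T\|\le\|\delta\|$.*

Compact operators are smooth, so this contains the theorem of Johnson–Parrott [JP] and Popa [P2] on derivations into $\mathcal K(\mathcal H)$.

One further lemma extends the proof to *operatorial* bimodules, those in which $\|pTp+(1-p)T(1-p)\|=\max\{\|pTp\|,\|(1-p)T(1-p)\|\}$ for all $T$ and all projections $p\in M$.

**0.2. Theorem.** *Let $M$ be any von Neumann algebra, $\mathcal B$ an operatorial Banach $M$-bimodule, and $\delta:M\to\mathcal B$ a derivation which is smooth or takes smooth values. Then $\delta=\operatorname{ad}T$ for some $T\in K^0_\delta\subset s^*(\mathcal B)$. In particular, $\|T\|\le\|\delta\|$.*

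In [GP, 0.1], innerness in this setting is obtained when each II$_1$ factor summand of $M$ has a wq-regular diffuse abelian subalgebra. Whether that hypothesis can be dropped is left open there (see also the introduction of [HPP]). Theorem 0.2 shows that it can.

The proof of 0.1 in [GP] follows the plan of [P2]. It reduces to a separable II$_1$ factor in standard form, and arranges that $\delta$ vanishes on an irreducible hyperfinite subfactor $R$, provided by [P1]. Given a unitary $v$, it constructs $u_n\in\mathcal U(R)$ by incremental patching [P3] and perturbs the $u_nv$ to Haar unitaries. A weak limit of compressions of $\delta$ is then identified with the commutator with the Hardy projection, which gives a contradiction.

We keep two ideas from [P2] and [GP]: multiplying $v$ by unitaries on which $\delta$ vanishes, and taking the Hardy projection as the model obstruction (see 5.1). However, we only need $\delta$ to vanish on a diffuse abelian subalgebra $A$. The element $X=\delta(w)w^*$ is then the same for all $w=vu$ with $u\in\mathcal U(A)$, and two observations show that $X=0$.

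(a) For any unitary $w$, the Fejér mean of the conjugates $w^mXw^{-m}$ is bounded in terms of the values of $\delta$ on Cesàro means of the powers of $\zeta w$, where $\zeta$ is a root of unity.

(b) Let $u$ have independent random phases on a fine partition in $A$. Then the conjugates with $m\neq0$ have small expectation, and long Cesàro means are $s^*$-small.

This argument needs no trace, factoriality, separability or free independence.

Section 1 contains the definitions and proves (b). Section 2 shows that smooth valued derivations are smooth and can be integrated on $A$. Section 3 proves (a) and Theorem 0.1. Section 4 proves Theorem 0.2, and Section 5 contains some remarks. Beyond basic von Neumann algebra theory [T], we use only classical results of Ringrose, Phillips and Akemann, stated in Section 2. No result of [GP] is used.

## 1. Smooth elements and random unitaries

Banach bimodules are unital and satisfy $\|xTy\|\le\|x\|\|T\|\|y\|$. The $s^*$-topology on the unit ball $(M)_1$ is given by the seminorms $\psi(x^*x+xx^*)^{1/2}$, $\psi\in M_*^+$. Thus a linear map $F:M\to\mathcal B$ is smooth if and only if for every $\varepsilon>0$ there is $\psi\in M_*^+$ with
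$$\|F(x)\|\le\varepsilon+\psi(x^*x+xx^*),\qquad x\in(M)_1. \tag{1}$$
Indeed, a smooth $F$ is bounded, and if $\|F(x)\|\le\varepsilon$ whenever $\psi_0(x^*x+xx^*)<\eta$, then $\psi=\eta^{-1}\|F\|\psi_0$ works. The converse is clear.

Multiplication by a fixed element of $M$ is $s^*$-continuous, and norm limits of smooth maps are smooth. Hence $s^*(\mathcal B)$ is a closed sub-bimodule of $\mathcal B$.

Let $A\subset M$ be a diffuse abelian von Neumann subalgebra. The finite partitions $P$ of its unit into projections of $A$ are directed by refinement, and $\lim_P$ will refer to this net. Since $A$ is diffuse, $\lim_P\max_{p\in P}\psi(p)=0$ for each $\psi\in M_*^+$. So (1) gives, for every smooth map $F$,
$$\lim_P\ \max_{p\in P}\ \sup_{a\in(A)_1}\|F(ap)\|=0. \tag{2}$$

If $\mathcal B$ is operatorial and $S\in\mathcal B$ commutes with projections $p_1,\dots,p_n\in M$ of sum $1$, then induction gives
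$$\|S\|=\max_i\|p_iSp_i\|. \tag{3}$$

**1.1. Definition.** $\mathcal B$ has the *Cauchy–Schwarz property*, with constant $\kappa$, if for all finite families $a_i,b_i\in M$ and $X_i\in\mathcal B$,
$$\Big\|\sum_i a_iX_ib_i\Big\|\le\kappa\,\Big\|\sum_i a_ia_i^*\Big\|^{1/2}\,\max_i\|X_i\|\,\Big\|\sum_i b_i^*b_i\Big\|^{1/2}. \tag{4}$$

If $M$ is represented on $\mathcal H$, every closed sub-bimodule of $\mathcal B(\mathcal H)$ is operatorial and satisfies (4) with $\kappa=1$. For the latter, write the sum as a row times a diagonal matrix times a column.

**1.2. Lemma.** *Let $A\subset M$ be a unital diffuse abelian von Neumann subalgebra and $v\in\mathcal U(M)$. For a partition $P=\{p_1,\dots,p_n\}$ in $A$, consider the random unitary*
$$w=w_P=v\sum_{i=1}^n\lambda_ip_i,$$
*where the $\lambda_i$ are independent and uniformly distributed on the unit circle $\mathbb T$. Fix an integer $k\ge1$.*

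*1° If $\mathcal B$ has the Cauchy–Schwarz property and $X\in s^*(\mathcal B)$, then*
$$\lim_P\|\mathbb E(w^kXw^{-k})\|=\lim_P\|\mathbb E(w^{-k}Xw^k)\|=0.$$

*2° For every $\psi\in M_*^+$, we have $\lim_P\mathbb E|\psi(w^k)|=0$.*

*Proof.* 1° For $I=(i_1,\dots,i_k)$ put $\lambda_I=\lambda_{i_1}\cdots\lambda_{i_k}$ and $y_I=vp_{i_1}vp_{i_2}\cdots vp_{i_k}$, so that $w^k=\sum_I\lambda_Iy_I$. Summing over one index at a time gives
$$\sum_Iy_Iy_I^*=\sum_Iy_I^*y_I=1.$$

Write $I\sim J$ if $J$ is a rearrangement of $I$. Then $\mathbb E(\lambda_I\overline{\lambda_J})$ is $1$ if $I\sim J$ and $0$ otherwise. Since $y_J^*=p_{j_k}y_J^*$ and $y_J=vp_{j_1}v^*y_J$, we obtain
$$\mathbb E(w^kXw^{-k})=\sum_{I\sim J}y_I\,(Xp_{j_k})\,y_J^*,\qquad
\mathbb E(w^{-k}Xw^k)=\sum_{I\sim J}y_I^*\,(Xvp_{j_1}v^*)\,y_J.$$
Each multi-index has at most $k!$ rearrangements. So by (4), both sums have norm at most
$$\kappa\,k!\,\max_{p\in P}\max\{\|Xp\|,\|Xvp\|\}.$$
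This tends to $0$ by (2), because $X$ and $Xv$ are smooth.

2° Let $(\mathcal H_\psi,\xi)$ be the GNS representation of $\psi$, and let $X=\langle\,\cdot\,,\xi\rangle\xi\in\mathcal B(\mathcal H_\psi)$. This operator is smooth, since $\|xX\|^2=\psi(1)\psi(x^*x)$ and $\|Xx\|^2=\psi(1)\psi(xx^*)$. By 1°,
$$\big(\mathbb E|\psi(w^k)|\big)^2\le\mathbb E|\psi(w^k)|^2=\langle\mathbb E(w^kXw^{-k})\xi,\xi\rangle\to0.\qquad\square$$

## 2. Smooth valued derivations

The two propositions of this section replace the corresponding parts of [GP, 2.2, 2.5 and 3.5], which go back to [JP] and [P2]. We use three classical facts.

**(R)** Every derivation of a C\*-algebra into a Banach bimodule is bounded [R].

**(Ph)** If $\mu_n\in(\ell^\infty)^*$ and $\mu_n(a)\to0$ for each $a\in\ell^\infty$, then $\sum_k|\mu_n(1_{\{k\}})|\to0$. This is Phillips' lemma ([Ph]; see [D, Chapter VII]).

**(Ak)** Let $K\subset M^*$ be bounded, and suppose that $\sup_{\varphi\in K}|\varphi(p_i)|\to0$ for every net of projections $p_i\downarrow0$. Then $K\subset M_*$ [T, III.3.11]. Moreover, there is $\psi\in M_*^+$ such that $\sup_{\varphi\in K}|\varphi(x)|\to0$ as $\psi(x^*x+xx^*)\to0$ with $x\in(M)_1$. This is part of Akemann's description of the weakly compact subsets of a predual ([Ak]; see [T, III.5.4]).

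If $\delta$ is a derivation and $p$ is a projection, then $\delta(p)=p\delta(p)+\delta(p)p$, and hence $p\delta(p)p=0$. It follows that
$$p\delta(x)p=p\delta(xp)p\quad\text{whenever }xp=px. \tag{5}$$

**2.1. Proposition.** *A derivation $\delta$ of $M$ into a Banach $M$-bimodule $\mathcal B$ is smooth if and only if $\delta(M)\subset s^*(\mathcal B)$.*

*Proof.* If $\delta$ is smooth, the identities $y\delta(x)=\delta(yx)-\delta(y)x$ and $\delta(x)y=\delta(xy)-x\delta(y)$ show that each $\delta(x)$ is smooth.

Conversely, assume $\delta(M)\subset s^*(\mathcal B)$, and let $e_1,e_2,\dots\in M$ be mutually orthogonal projections. Choose $\varphi_n\in(\mathcal B^*)_1$ with $\varphi_n(e_n\delta(e_n))=\|e_n\delta(e_n)\|$, and put
$$\mu_n(a)=\varphi_n\Big(e_n\,\delta\big(\textstyle\sum_ka_ke_k\big)\Big),\qquad a\in\ell^\infty.$$
These functionals are bounded by (R). They tend to $0$ pointwise, because $\delta(\sum_ka_ke_k)$ is smooth and $e_n\to0$ in the $s^*$-topology. By (Ph), $\|e_n\delta(e_n)\|=\mu_n(1_{\{n\}})\to0$. In the same way $\|\delta(e_n)e_n\|\to0$, and therefore $\|\delta(e_n)\|\to0$.

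Now let $p_i\downarrow0$ be a net of projections. The net $\delta(p_i)$ is Cauchy. Otherwise there would be indices $i_1\le i_2\le\cdots$ for which the orthogonal projections $e_n=p_{i_n}-p_{i_{n+1}}$ satisfy $\inf_n\|\delta(e_n)\|>0$. Its limit $L$ is smooth, so
$$\|\delta(p_i)\|=\|p_i\delta(p_i)+\delta(p_i)p_i\|\le\|p_iL\|+\|Lp_i\|+2\|\delta(p_i)-L\|\to0.$$
Applying (Ak) to $K=\{\varphi\circ\delta\mid\varphi\in(\mathcal B^*)_1\}$ shows that $\delta$ is smooth. $\square$

From now on, $z$ denotes the central projection for which $Mz$ is a product of matrix algebras and $M(1-z)$ has no finite dimensional direct summand.

An algebra with no finite dimensional summand has a unital diffuse abelian von Neumann subalgebra. Indeed, on the summand without minimal projections, any maximal abelian subalgebra will do. Each remaining summand is a factor $\mathcal B(\mathcal L)$ with $\mathcal L\cong L^2[0,1]\otimes\mathcal L$, and so contains $L^\infty[0,1]$.

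**2.2. Proposition.** *Let $\mathcal B$ be operatorial, $\delta:M\to\mathcal B$ a smooth derivation, and $A\subset M(1-z)$ a diffuse abelian von Neumann subalgebra with unit $1-z$. Then there is $T\in K^0_\delta$ such that $\delta=\operatorname{ad}T$ on $Mz\oplus A$.*

*Proof.* For a partition $P$ of $1-z$ in $A$ (empty if $z=1$), let $G_P$ be the unitary group of $Mz\oplus\operatorname{span}P$. With the $s^*$-topology, $G_P$ is a product of finite dimensional unitary groups, hence compact.

The map $c(g)=\delta(g)g^*$ is norm continuous on $G_P$. This follows from $c(g)-c(h)=\delta(g-h)g^*+\delta(h)(g-h)^*$, since $\delta$ and $\delta(h)$ are smooth. Using Haar probability measure, put
$$T_P=\int_{G_P}c(g)\,dg\in K^0_\delta.$$
Integrating the identity $c(hg)=c(h)+hc(g)h^*$ in $g$ gives $\delta(h)=T_Ph-hT_P$ for $h\in G_P$. Thus $\delta=\operatorname{ad}T_P$ on $Mz\oplus\operatorname{span}P$.

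If $Q$ refines $P$, it follows that $T_Q-T_P$ commutes with each $e\in\{z\}\cup P$. For such $e$ and for $g\in G_Q\supset G_P$, (5) gives
$$e\,c(g)\,e=e\,\delta(ge)\,(ge)^*.$$
For $e=z$, the element $gz$ is Haar distributed in $\mathcal U(Mz)$ whether $g$ runs over $G_P$ or $G_Q$. Hence $zT_Qz=zT_Pz$. For $e=p\in P$, we have $gp\in(A)_1p$. So (3) yields
$$\|T_Q-T_P\|\le2\max_{p\in P}\ \sup_{a\in(A)_1}\|\delta(ap)\|.$$
By (2), the net $T_P$ converges in norm to some $T\in K^0_\delta$. This $T$ implements $\delta$ on $Mz$ and on every projection of $A$, hence on $A$ by norm continuity. $\square$

## 3. Vanishing of the 1-cohomology

The first lemma holds for arbitrary derivations. For $N\ge1$ put
$$f_N(t)=\frac1{2N}\sum_{k=1}^{2N}t^k.$$

**3.1. Lemma.** *Let $\mathcal B$ have the Cauchy–Schwarz property with constant $\kappa$. Let $\delta:M\to\mathcal B$ be a derivation, $w\in\mathcal U(M)$ and $X=\delta(w)w^*$. Then*
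$$\Big\|\sum_{|m|<N}\Big(1-\frac{|m|}N\Big)w^mXw^{-m}\Big\|\le2\kappa\max_{\zeta^{2N}=1}\|\delta(f_N(\zeta w))\|.$$

*Proof.* Let $\zeta$ run over the $2N$-th roots of unity, and put
$$a_\zeta=\sum_{i=0}^{N-1}(\zeta w)^{-i},\qquad b_\zeta=\sum_{j=1}^{N}(\zeta w)^{-j}.$$
Since $\sum_\zeta\zeta^r=0$ for $0<|r|<2N$, we have $\sum_\zeta a_\zeta a_\zeta^*=\sum_\zeta b_\zeta^*b_\zeta=2N^2$, and
$$\sum_\zeta a_\zeta\,\delta(f_N(\zeta w))\,b_\zeta=\sum_{i=0}^{N-1}\sum_{j=1}^Nw^{-i}\delta(w^{i+j})w^{-j}. \tag{6}$$
The Leibniz rule gives $\delta(w^k)=\sum_{l=0}^{k-1}w^lXw^{k-l}$, so that
$$w^{-i}\delta(w^{i+j})w^{-j}=\sum_{m=-i}^{j-1}w^mXw^{-m}.$$
A given $m$ with $|m|<N$ occurs for exactly $N(N-|m|)$ pairs $(i,j)$. Hence the right side of (6) is $N^2$ times the sum in the statement. By (4), the left side has norm at most $2N^2\kappa\max_\zeta\|\delta(f_N(\zeta w))\|$. $\square$

**3.2. Theorem.** *Let $\mathcal B$ have the Cauchy–Schwarz property. If a smooth derivation $\delta:M\to\mathcal B$ vanishes on a unital diffuse abelian von Neumann subalgebra $A\subset M$, then $\delta=0$.*

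*Proof.* Fix $v\in\mathcal U(M)$ and put $X=\delta(v)v^*$, which is smooth by 2.1. Let $w=w_P$ be the random unitary of 1.2. Since $w\in v\,\mathcal U(A)$ and $\delta$ vanishes on $A$, we always have $\delta(w)w^*=X$.

Fix $\varepsilon>0$, choose $\psi$ as in (1) for $F=\delta$, and then fix $N\ge1$. For $\zeta\in\mathbb T$, the contraction $x=f_N(\zeta w)$ satisfies $x^*x=xx^*=(2N)^{-2}\sum_{k,l=1}^{2N}(\zeta w)^{k-l}$. Separating the terms with $k=l$ gives
$$\psi(x^*x+xx^*)\le\frac{\psi(1)}N+2\sum_{k=1}^{2N-1}|\psi(w^k)|.$$
Combine this with (1) and Lemma 3.1, and take expectations:
$$\Big\|X+\sum_{0<|m|<N}\Big(1-\frac{|m|}N\Big)\mathbb E(w^mXw^{-m})\Big\|\le2\kappa\Big(\varepsilon+\frac{\psi(1)}N+2\sum_{k=1}^{2N-1}\mathbb E|\psi(w^k)|\Big).$$
By Lemma 1.2, each of the finitely many expectations here tends to $0$ along the partitions $P$. Hence
$$\|X\|\le2\kappa\big(\varepsilon+\psi(1)/N\big).$$
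Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\delta(v)=0$. The unitaries span $M$, so $\delta=0$. $\square$

**3.3. Proof of Theorem 0.1.** By 2.1, $\delta$ is smooth. Choose a diffuse abelian von Neumann subalgebra $A\subset M(1-z)$ with unit $1-z$, and let $T\in K^0_\delta\subset\mathcal B_0$ be given by 2.2. Since $T$ is smooth, $\delta'=\delta-\operatorname{ad}T$ is a smooth derivation, and it vanishes on $Mz\oplus A$.

As $\delta'(1-z)=0$, it maps $M(1-z)$ into $(1-z)\mathcal B_0(1-z)$. This $M(1-z)$-bimodule has the Cauchy–Schwarz property, so Theorem 3.2 shows that $\delta'$ vanishes on $M(1-z)$ as well. Thus $\delta=\operatorname{ad}T$. $\square$

## 4. The case of operatorial bimodules

The Hilbert space entered the proof above only through (3) and (4). Inequality (4) with $\kappa=1$ is known from the work of Magajna [M] and Pop [Po] to characterize the bimodules that can be represented isometrically on a Hilbert space. We show that it follows from the operatorial axiom, up to a constant, whenever the unit of $M$ can be halved. The proof uses a $2\times2$ matrix device familiar from Ruan's axioms [Ru], together with the standard passage from two summands to many.

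**4.1. Lemma.** *Suppose $M$ contains a projection $e$ equivalent to $1-e$. Then every operatorial Banach $M$-bimodule $\mathcal B$ has the Cauchy–Schwarz property with $\kappa=4$.*

*Proof.* Choose $s\in M$ with $s^*s=e$ and $ss^*=1-e$. We claim that if $a_i\in eM$, $b_i\in Me$ and $\|X_i\|\le1$ for $1\le i\le n$, then
$$\sum_ia_iX_ib_i=\Big(\sum_ia_ia_i^*\Big)^{1/2}X\,\Big(\sum_ib_i^*b_i\Big)^{1/2}\quad\text{for some }X\in e\mathcal Be,\ \|X\|\le1. \tag{7}$$
For $n=1$, use the polar decompositions $a_1=(a_1a_1^*)^{1/2}u$ and $b_1=u'(b_1^*b_1)^{1/2}$, and take $X=uX_1u'$.

For the inductive step, apply (7) separately to the first $n-1$ terms and to the last one. This writes the sum as $a'X'b'+a''X''b''$, with coefficients in $eMe$ and with $X',X''$ in the unit ball of $e\mathcal Be$. Now
$$a'X'b'+a''X''b''=aYb,$$
where
$$a=a'+a''s^*\in eM,\qquad Y=X'+sX''s^*,\qquad b=b'+sb''\in Me.$$
The operatorial axiom gives $\|Y\|\le1$. Also $aa^*=\sum_ia_ia_i^*$ and $b^*b=\sum_ib_i^*b_i$. The case $n=1$ now proves (7).

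For arbitrary $a_i,b_i\in M$, use $ee^*+ss^*=1$ to write
$$\sum_ia_iX_ib_i=\sum_{r,t\in\{e,s\}}r\Big(\sum_i(r^*a_i)X_i(b_it)\Big)t^*.$$
Since $r^*a_i\in eM$ and $b_it\in Me$, (7) shows that each of the four terms satisfies the bound (4) with constant $1$. $\square$

**4.2. Proof of Theorem 0.2.** By 2.1, $\delta$ is both smooth and smooth valued, so we may replace $\mathcal B$ by $s^*(\mathcal B)$.

Write $1-z=z_1+z_2$ with $z_1,z_2$ central, where $Mz_1$ has diffuse center $A_1$ and $Mz_2$ is a product of infinite dimensional factors. Choose a unital diffuse abelian von Neumann subalgebra $A_2\subset Mz_2$. By 2.2 there is $T\in K^0_\delta$ such that the smooth derivation $\delta'=\delta-\operatorname{ad}T$ vanishes on $Mz\oplus A_1\oplus A_2$. In particular $\delta'(Mz_i)\subset z_i\mathcal Bz_i$, which is an operatorial $Mz_i$-bimodule, for $i=1,2$.

If $x\in Mz_1$, then $\delta'(x)$ is smooth and commutes with $A_1$. So $\delta'(x)=0$ by (3) and (2).

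Every infinite dimensional factor contains a projection equivalent to its complement, and hence so does $Mz_2$. Lemma 4.1 and Theorem 3.2 then show that $\delta'$ vanishes on $Mz_2$. Therefore $\delta=\operatorname{ad}T$. $\square$

## 5. Further remarks

**5.1. The Hardy projection.** Let $w$ be multiplication by the coordinate function on $L^2(\mathbb T)$, and let $\delta$ be the commutator with the Hardy projection. The elements $w^mXw^{-m}$ are then the rank one projections onto the Fourier basis vectors, so the left side of 3.1 equals $1$. In this case the lemma is an elementary lower bound for a Hankel matrix. It shows that $\delta$ is not smooth, because $\|f_N\|_2\to0$. Thus 3.1 is a finite form of the obstruction that [P2] and [GP] reach by passing to a limit.

**5.2. The similarity problem.** The recent preprint [O] obtains an estimate $\|\delta\|_{cb}\le C\|\delta\|$, with an absolute constant, for inner derivations into $\mathcal B(\mathcal H)$. It deduces that all derivations into $\mathcal B(\mathcal H)$ are inner. This alone does not place the implementing operator in $\mathcal B_0$, but it gives another route to the II$_1$ factor case of 0.1. A smooth derivation vanishing on a hyperfinite subfactor is an amplification of its restriction to an arbitrarily small corner, where its norm is small.

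The proof of that estimate is much longer than the one given here. It uses free products, Schur–Weyl duality and Popa's independence theorem, as well as a Hankel lower bound. We have not used it.

**5.3. Smooth cohomology.** Theorem 0.2 implies that $H^1(M,\mathcal B)=0$ for every von Neumann algebra $M$ and every smooth operatorial Banach $M$-bimodule $\mathcal B$. A non-vanishing smooth 1-cohomology of the kind sought in [GP, 5.3] must therefore have non-operatorial coefficients. We make no claim about such bimodules, some of which are studied in [HPP], or about cohomology in higher degrees.

## References

[Ak] C. A. Akemann: *The dual space of an operator algebra*, Trans. Amer. Math. Soc. **126** (1967), 286–302.

[D] J. Diestel: "Sequences and series in Banach spaces", Graduate Texts in Math. **92**, Springer, 1984.

[GP] A. Galatan, S. Popa: *Smooth bimodules and cohomology of* II$_1$ *factors*, J. Inst. Math. Jussieu **16** (2017), 155–187. Numbering refers to arXiv:1406.6182.

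[HPP] P. Hiatt, J. Peterson, S. Popa: *Some classes of smooth bimodules over* II$_1$ *factors and their associated 1-cohomology spaces*, arXiv:2304.06242.

[JP] B. E. Johnson, S. K. Parrott: *Operators commuting with a von Neumann algebra modulo the set of compact operators*, J. Funct. Anal. **11** (1972), 39–61.

[M] B. Magajna: *The minimal operator module of a Banach module*, Proc. Edinburgh Math. Soc. **42** (1999), 191–208.

[O] OpenAI: *Kadison's similarity theorem through uniform derivation estimates*, preprint, September 2026, github.com/openai/math.

[Ph] R. S. Phillips: *On linear transformations*, Trans. Amer. Math. Soc. **48** (1940), 516–541.

[Po] C. Pop: *Bimodules normés représentables sur des espaces hilbertiens*, in "Operator theoretical methods" (Timişoara, 1998), Theta Foundation, Bucharest, 2000.

[P1] S. Popa: *On a problem of R. V. Kadison on maximal abelian \*-subalgebras in factors*, Invent. Math. **65** (1981), 269–281.

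[P2] S. Popa: *The commutant modulo the set of compact operators of a von Neumann algebra*, J. Funct. Anal. **71** (1987), 393–408.

[P3] S. Popa: *Free-independent sequences in type* II$_1$ *factors and related problems*, Astérisque **232** (1995), 187–202.

[R] J. R. Ringrose: *Automatic continuity of derivations of operator algebras*, J. London Math. Soc. (2) **5** (1972), 432–438.

[Ru] Z.-J. Ruan: *Subspaces of C\*-algebras*, J. Funct. Anal. **76** (1988), 217–230.

[T] M. Takesaki: "Theory of operator algebras I", Springer, 1979.
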